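\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Xmin}{\Xi_{\mathrm{min}}}
\newcommand{\Smin}{\mathcal{S}_{\mathrm{min}}}
\newcommand{\sub}{\subseteq}

\title[Minimal SFTs and generic minimal actions]
  {Minimal subshifts of finite type and generic minimal actions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05, 37B10}
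\keywords{Cantor dynamics, generic actions, minimal subshifts, sofic subshifts, free groups}

\begin{document}

\begin{abstract}
Doucha, Melleray, and Tsankov proved that, over a finitely generated free group, the sofic minimal subshifts are dense among the minimal ones and that their Fra\"iss\'e limit is the generic minimal action on the Cantor space. We give a short proof of this theorem. It rests on a stronger fact, whose proof takes less than a page: every subshift of finite type over a free group receives a continuous equivariant map from a \emph{minimal} subshift of finite type. The argument treats all ranks at once and extends to virtually free groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The actions of a countable group $G$ on the Cantor space $\Omega$ form a Polish space $\Xi(G)$, so one can ask what a typical action looks like in the sense of Baire category. The answer is most definite when a single conjugacy class is comeager. This happens for $\Z$, by a theorem of Kechris and Rosendal~\cite{KR}, and for all finitely generated free groups, by a theorem of Kwiatkowska~\cite{Kw}. Doucha~\cite{D} characterized the groups for which it happens in terms of their subshifts.

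The generic actions of these free groups are not minimal, and the subspace $\Xmin(G)$ of minimal actions has to be examined separately. Hochman~\cite{Ho} identified the generic element of $\Xmin(\Z)$ as the universal odometer. Non-abelian free groups were treated by Doucha, Melleray, and Tsankov, and the purpose of this note is to give a simpler proof of their theorem \cite[Theorem~1.2 and Corollary~1.3]{DMT}. We write $\Smin(A^G)$ for the space of minimal subshifts over a finite alphabet $A$.

\begin{theorem}[Doucha--Melleray--Tsankov]
  \label{th:main}
  Let $G$ be a non-trivial, finitely generated free group. Then:
  \begin{enumerate}
  \item \label{i:dense} For every $A$, the sofic minimal subshifts are dense in $\Smin(A^G)$.
  \item \label{i:generic} The actions isomorphic to the Fra\"iss\'e limit of the sofic minimal subshifts form a comeager conjugacy class in $\Xmin(G)$.
  \end{enumerate}
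\end{theorem}

\subsection*{Minimal subshifts of finite type}

We deduce part \ref{i:dense} from the following statement about subshifts of finite type, or SFTs (see Theorem~\ref{th:sft}).

\begin{theorem}
  \label{th:intro-sft}
  For every SFT $Z$ over a finitely generated free group, there are a minimal SFT $Y$ and a continuous equivariant map $Y \to Z$.
\end{theorem}

A point of $Z$ can be produced by a finite automaton that colors the Cayley tree outwards from a root. This idea comes from \cite[Section~4]{D} and from the edge selectors of \cite[Section~5]{DMT}. In \cite{DMT}, the approximating subshift is the orbit closure of such a rooted coloring, and most of the work goes into making it minimal. One first finds a combinatorial property of the Rauzy graphs of minimal actions, then a suitable cycle in such a graph, and then an automaton adapted to this cycle in both directions, so that the neighborhood of the root recurs. The group $\Z$ is handled by a different argument.

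Our observation is that none of this is needed if the root is discarded. We take \emph{any} automaton, keep a minimal set of states closed under transitions, and let $Y$ consist of the runs that come in from infinity. Every finite part of a run is determined by a single state further upstream, and every state appears in every run. Hence $Y$ is minimal.

The closest earlier argument is the proof of \cite[Proposition~5.2]{DMT}. It uses similar local rules together with a root symbol, and it also follows a run upstream; the SFT constructed there is not minimal. The model for both constructions is the familiar presentation of the boundary of the free group as an SFT.

\subsection*{Generic actions}

In \cite{DMT}, part \ref{i:generic} is derived from part \ref{i:dense} through a model-theoretic theory of topological Fra\"iss\'e classes. We use a direct Baire category argument instead (see Theorem~\ref{th:generic}). Its outline, namely that a generic action has an extension property and only rigidly presented symbolic factors, is the one of \cite{D} and \cite[Appendix~A]{DMT}, and the translation between actions and subshifts goes back to \cite{Ho}. No result of these papers is used. Apart from the Baire category theorem, the only outside ingredient in the proof of Theorem~\ref{th:main} is the classical uniqueness of Fra\"iss\'e limits.

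\subsection*{Complements}

The proof of Theorem~\ref{th:main} ends with Corollary~\ref{c:main}, and the rest of the note is not needed for it. We show there that both theorems above hold for infinite, finitely generated, virtually free groups (see Proposition~\ref{p:virt}). To our knowledge, this extension and Theorem~\ref{th:intro-sft} are new. The same lemmas also give short proofs of the two companion results of \cite{DMT}: the description of the generic minimal measure-preserving action (Section~\ref{sec:pmp}) and the criterion for a comeager class in $\Xmin(G)$ for arbitrary $G$ (Appendix~\ref{sec:criterion}).

\section{Preliminaries}

\subsection{Flows and subshifts}

Let $G$ be a countable group. A \emph{flow} will mean an action of $G$ by homeomorphisms on a non-empty, compact, metrizable, zero-dimensional space. A \emph{morphism} is a continuous equivariant map, and a \emph{factor map} is a surjective morphism. Every flow has a minimal subflow, images of minimal flows are minimal, and a morphism into a minimal flow is surjective. An infinite minimal flow has no isolated points, so it is homeomorphic to $\Omega$.

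Alphabets are finite and are taken from a fixed countable stock. The group acts on $A^G$ by $(g \cdot x)(h) = x(g^{-1}h)$, and a \emph{subshift} is a subflow $X \sub A^G$. For a finite $F \sub G$, let $X|_F = \{x|_F : x \in X\}$. The sets $\{X' : X'|_F = X|_F\}$ form a neighborhood basis at $X$ in the space of subshifts. Put
\[
  X^F = \{x \in A^G : (g^{-1} \cdot x)|_F \in X|_F \text{ for all } g \in G\}.
\]
The subshift $X$ is an \emph{SFT} if it is defined by finitely many local rules, that is, if $X = X^F$ for some finite $F$, called a \emph{window}. In particular, SFTs are non-empty and every $X^F$ is an SFT. A subshift is \emph{sofic} if it is a factor of an SFT. If $p$ is a morphism between subshifts, then $p(y)(1_G)$ depends on finitely many coordinates of $y$ and determines $p$. So there are only countably many pairs $(Y,p)$ with $Y$ an SFT and $p \colon Y \to A^G$ a morphism. A map between alphabets and the induced morphism of full shifts are denoted by the same letter.

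\begin{lemma}
  \label{l:nbhd}
  Let $X$ be a minimal subshift and let $F \sub G$ be finite. There is a finite $K \sub G$ such that $X'|_F = X|_F$ for every subshift $X' \sub X^K$.
\end{lemma}
\begin{proof}
  By minimality and compactness, there is a finite $E \ni 1_G$ such that $\{(g^{-1} \cdot x)|_F : g \in E\} = X|_F$ for every $x \in X$. This equality only involves the restriction of $x$ to $K = EF$, so it holds for every $x \in X^K$.
\end{proof}

\subsection{Minimal actions}

Two actions $\xi, \eta \in \Xi(G)$ are close if $\xi(g)a = \eta(g)a$ for finitely many prescribed $g \in G$ and clopen $a \sub \Omega$. Minimality says that each non-empty clopen set has finitely many translates covering $\Omega$. This is a $G_\delta$ condition, so $\Xmin(G)$ is Polish. It is non-empty when $G$ is infinite. For finitely generated, virtually free groups, take the profinite completion. In general (this matters only in the appendix), take a minimal subflow of a free action on $\Omega$, which exists by \cite{HM}.

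A \emph{coloring} is a continuous map $c \colon \Omega \to A$ to an alphabet; there are countably many of them. Given an action $\xi$, let
\[
  c_\xi(\omega)(g) = c\big(\xi(g)^{-1}\omega\big), \qquad X(c,\xi) = c_\xi[\Omega].
\]
Then $c_\xi$ is the unique morphism $(\Omega,\xi) \to A^G$ whose coordinate at $1_G$ is $c$, and every morphism $(\Omega,\xi) \to A^G$ has this form. For finite $F$, the map $\omega \mapsto c_\xi(\omega)|_F$ does not change under small perturbations of $\xi$. Hence $\xi \mapsto X(c,\xi)$ is continuous and the sets
\[
  \cN(\xi,c,F) = \{\eta \in \Xmin(G) : X(c,\eta)|_F = X(c,\xi)|_F\}, \qquad 1_G \in F \text{ finite},
\]
are open. They form a neighborhood basis at $\xi \in \Xmin(G)$. Indeed, if $a$ and $b$ are unions of fibers of $c$ and $g \in F$, then the equality $\eta(g)a = b$ can be read off from $X(c,\eta)|_F$. For the same reason, one still has a basis if one only uses the colorings $c'$ that \emph{refine} a given $c$, in the sense that $c = r \circ c'$ for a map $r$ between the alphabets.

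\section{Fra\"iss\'e limits of minimal subshifts}

In this section, $G$ is countably infinite. Let $\cK$ be a non-empty class of subshifts that contains all subshift factors of its members.

\begin{defn}
  A flow $L$ is a \emph{Fra\"iss\'e limit} of $\cK$ if:
  \begin{enumerate}[label=(F\arabic*)]
  \item \label{F1} every subshift factor of $L$ is in $\cK$;
  \item \label{F2} for all factor maps $f \colon L \to X$ and $\varphi \colon X' \to X$ with $X, X' \in \cK$, there is a factor map $f' \colon L \to X'$ with $\varphi \circ f' = f$.
  \end{enumerate}
\end{defn}

This is the Stone dual of the usual notion. Subshifts correspond to finitely generated Boolean algebras with a $G$-action, and factor maps to embeddings. Taking $X$ to be a point in \ref{F2}, we see that the two conditions say that the clopen algebra of $L$ has age $\cK$ and has the extension property. By the back-and-forth argument of Fra\"iss\'e \cite[Section~7.1]{Hod}, a countable structure with the extension property is determined up to isomorphism by its age, it is homogeneous, and its age is a Fra\"iss\'e class. In particular, any two Fra\"iss\'e limits of $\cK$ are isomorphic.

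\begin{lemma}
  \label{l:realize}
  Let $c \colon \Omega \to A$ be a coloring, let $W$ be a minimal flow, and let $f \colon W \to A^G$ be a morphism such that the letters occurring in $f[W]$ are exactly the values of $c$. Then there are $\eta \in \Xmin(G)$ and a factor map $\pi \colon (\Omega,\eta) \to W$ with $c_\eta = f \circ \pi$. If $W$ is infinite, $\pi$ can be taken to be an isomorphism.
\end{lemma}
\begin{proof}
  If $W$ is finite, replace it by a minimal subflow of its product with an element of $\Xmin(G)$. Now $W$ is a Cantor space. As all non-empty clopen subsets of $\Omega$ and $W$ are homeomorphic, some homeomorphism $\pi \colon \Omega \to W$ carries $c^{-1}(a)$ onto $\{w : f(w)(1_G) = a\}$ for each $a \in A$. Let $\eta$ be the action pulled back by $\pi$.
\end{proof}

For a coloring $c \colon \Omega \to A$, an SFT $Y$, and a morphism $p \colon Y \to A^G$, define
\begin{align*}
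  O(c,Y,p) &= \{\xi \in \Xmin(G) : c_\xi = p \circ h \text{ for some morphism } h \colon (\Omega,\xi) \to Y\}, \\
  E(c,Y,p) &= O(c,Y,p) \cup \{\xi \in \Xmin(G) : X(c,\xi) \not\sub p[Y]\}.
\end{align*}

\begin{lemma}
  \label{l:lift}
  The set $O(c,Y,p)$ is open, and $E(c,Y,p)$ is open and dense in $\Xmin(G)$.
\end{lemma}
\begin{proof}
  Suppose that $c_\xi = p \circ b_\xi$, where $b$ is a coloring with $X(b,\xi) \sub Y$. Choose a window $F$ for $Y$ so large that $y|_F$ determines $p(y)(1_G)$. For $\eta$ close to $\xi$, we have $b_\eta(\omega)|_F = b_\xi(\omega)|_F$ for all $\omega$, so $X(b,\eta) \sub Y$ and $c_\eta = p \circ b_\eta$. Thus $O(c,Y,p)$ is open. So is $E(c,Y,p)$, because $p[Y]$ is closed.

  For density, consider a neighborhood $\cN(\xi,c',F)$ with $c = r \circ c'$. We may assume that $X(c,\xi) \sub p[Y]$. Then
  \[
    \{(\omega,y) \in (\Omega,\xi) \times Y : c_\xi(\omega) = p(y)\}
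  \]
  is non-empty; let $W$ be a minimal subflow of it. The morphism $f(\omega,y) = c'_\xi(\omega)$ maps $W$ onto $X(c',\xi)$. Lemma~\ref{l:realize} gives $\eta$ and $\pi$ with $c'_\eta = f \circ \pi$. Then $X(c',\eta) = X(c',\xi)$, so $\eta \in \cN(\xi,c',F)$, and $c_\eta = r \circ f \circ \pi = p \circ \mathrm{pr}_Y \circ \pi$, so $\eta \in O(c,Y,p)$.
\end{proof}

\begin{theorem}
  \label{th:generic}
  Suppose that the sofic minimal subshifts are dense in $\Smin(A^G)$ for every $A$. Then they have a Fra\"iss\'e limit, and the actions isomorphic to it form a comeager conjugacy class in $\Xmin(G)$.
\end{theorem}
\begin{proof}
  For a coloring $c$, let $D(c)$ be the union of the open sets $O(c,Y,p)$ over all pairs $(Y,p)$ with $p[Y]$ minimal. We check that $D(c)$ meets every $\cN(\xi,c',F)$ with $c = r \circ c'$. By hypothesis, there is a minimal $X' = p[Y]$, with $Y$ an SFT, such that $X'|_F = X(c',\xi)|_F$. A minimal subshift $W \sub Y$ is mapped by $p$ onto $X'$, so Lemma~\ref{l:realize} gives $\eta$ and $\pi \colon (\Omega,\eta) \to W$ with $c'_\eta = p \circ \pi$. Then $\eta \in \cN(\xi,c',F)$ and $\eta \in O(c,Y,r \circ p) \sub D(c)$.

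  The intersection of all the sets $D(c)$ and $E(c,Y,p)$ is therefore comeager, and in particular non-empty. By uniqueness, it is enough to show that each $\xi$ in it satisfies \ref{F1} and \ref{F2}. Let $f = c_\xi$ be a factor map onto a subshift $X$. As $\xi \in D(c)$, the subshift $X$ is contained in a sofic minimal subshift, hence equal to it. This is \ref{F1}. Now let $\varphi \colon X' \to X$ be a factor map, where $X' = p[Y]$ is minimal and $Y$ is an SFT. As $\xi \in E(c,Y,\varphi \circ p)$, we have $f = \varphi \circ p \circ h$ for some morphism $h \colon (\Omega,\xi) \to Y$. The morphism $f' = p \circ h$ is onto $X'$ by minimality, which gives \ref{F2}.
\end{proof}

\section{Minimal subshifts of finite type over the free group}

\subsection{The construction}
\label{sec:construction}

Let $G$ be free on a finite non-empty set $S_0$ and let $S = S_0 \cup S_0^{-1}$. Let $B \sub G$ be a ball around $1_G$ in the word metric. For $s \in S$, call a pair of patterns $(u,v) \in A^B \times A^B$ \emph{$s$-compatible} if $u(sh) = v(h)$ whenever $h$ and $sh$ are both in $B$. This is equivalent to $(v,u)$ being $s^{-1}$-compatible. The next lemma is the usual higher block recoding.

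\begin{lemma}
  \label{l:glue}
  Let $Z \sub A^G$ be a subshift and let $(v_g)_{g \in G}$ be elements of $Z|_B$ such that $(v_g,v_{gs})$ is $s$-compatible for all $g \in G$ and $s \in S$. Then the point $z \colon g \mapsto v_g(1_G)$ belongs to $Z^B$.
\end{lemma}
\begin{proof}
  If $h = t_1 \cdots t_k \in B$ is a reduced word, then all its suffixes are in $B$, so
  \[
    v_g(t_1 \cdots t_k) = v_{gt_1}(t_2 \cdots t_k) = \dots = v_{gh}(1_G) = z(gh).
  \]
  Hence $(g^{-1} \cdot z)|_B = v_g \in Z|_B$.
\end{proof}

\begin{theorem}
  \label{th:sft}
  For every SFT $Z \sub A^G$, there are a minimal SFT $Y$ and a morphism $Y \to Z$.
\end{theorem}
\begin{proof}
  Take a ball $B$ that is a window for $Z$ and let $V = Z|_B$. For $v \in V$ and $t \in S$, choose any $\delta(v,t) \in V$ such that $(v,\delta(v,t))$ is $t$-compatible. For instance, extend $v$ to a point $z \in Z$ and take $(t^{-1} \cdot z)|_B$.

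  \smallskip
  \emph{The automaton.} A \emph{state} is a pair $q = (v,s) \in V \times S$; we write $\ell(q) = s$. The \emph{transitions} are
  \[
    (v,s) \cdot t = \big(\delta(v,t),\, t\big) \quad \text{for } t \in S \setminus \{s^{-1}\},
  \]
  and $(v,s) \cdot s^{-1}$ is undefined. Reading letters one at a time defines $q \cdot w$ for all $w$ in the subtree
  \[
    C(q) = \{w \in G : \text{the reduced word } w \text{ does not begin with } \ell(q)^{-1}\}.
  \]
  Let $Q$ be a non-empty set of states that is closed under transitions and is minimal with these properties.

  \smallskip
  \emph{The subshift.} Let $Y$ be the set of $y \in Q^G$ such that for all $g \in G$ and $t \in S$,
  \begin{equation}
    \label{eq:rule}
    y(gt) = y(g) \cdot t \quad \text{or} \quad y(g) = y(gt) \cdot t^{-1},
  \end{equation}
  where an equality is false if its right-hand side is undefined. For $q \in Q$, the map $w \mapsto q \cdot w$ satisfies \eqref{eq:rule} on all edges of $C(q)$, and $C(q)$ contains the ball of radius $n$ around $\ell(q)^n$ for every $n$. By compactness, $Y$ is non-empty, so it is an SFT.

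  Write $y(g) = (v_g,s_g)$. Either alternative in \eqref{eq:rule} makes $(v_g,v_{gt})$ $t$-compatible. By Lemma~\ref{l:glue}, the formula $p(y)(g) = v_g(1_G)$ defines a morphism $p \colon Y \to Z^B = Z$.

  \smallskip
  \emph{Minimality.} The second alternative in \eqref{eq:rule} implies $t = \ell(y(g))^{-1}$, so the first one holds for all other $t$. By induction,
  \begin{equation}
    \label{eq:run}
    y(gw) = y(g) \cdot w \quad \text{for all } y \in Y,\ g \in G,\ w \in C(y(g)).
  \end{equation}
  In particular, the range of any $y \in Y$ is closed under transitions, so it is all of $Q$.

  Now let $y, y' \in Y$ and $n \geq 1$. Follow $y$ upstream by setting
  \[
    g_0 = 1_G, \qquad t_i = \ell(y(g_i)), \qquad g_{i+1} = g_i t_i^{-1}.
  \]
  As $y(g_i) \cdot t_i^{-1}$ is undefined, \eqref{eq:rule} gives $y(g_i) = y(g_{i+1}) \cdot t_i$, whence $t_i \neq t_{i+1}^{-1}$. So the word $g_n^{-1} = t_{n-1} \cdots t_0$ is reduced. If $f \in G$ has length less than $n$, the reduced form of $g_n^{-1}f$ still begins with $t_{n-1} \neq t_n^{-1}$, and therefore $g_n^{-1}f \in C(y(g_n))$. Choose $g' \in G$ with $y'(g') = y(g_n)$. By \eqref{eq:run}, for all such $f$,
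  \[
    y'(g'g_n^{-1}f) = y(g_n) \cdot (g_n^{-1}f) = y(f).
  \]
  Thus a translate of $y'$ agrees with $y$ on the ball of radius $n-1$. As $y$, $y'$, and $n$ were arbitrary, every orbit in $Y$ is dense.
\end{proof}

\begin{cor}
  \label{c:main}
  Theorem~\ref{th:main} holds.
\end{cor}
\begin{proof}
  Let $X \in \Smin(A^G)$, let $F \sub G$ be finite, and take $K$ as in Lemma~\ref{l:nbhd}. Theorem~\ref{th:sft} gives a minimal SFT $Y$ and a morphism $p \colon Y \to X^K$. Then $p[Y]$ is sofic and minimal, and $p[Y]|_F = X|_F$. This proves \ref{i:dense}, and \ref{i:generic} follows by Theorem~\ref{th:generic}.
\end{proof}

\begin{remark}
  For $G = \Z$, the set $Q$ is a cycle and $Y$ is a periodic orbit. If $G$ is non-abelian and $Z$ is a point, then $Y$ is the boundary of $G$.

  Applying Theorem~\ref{th:sft} to an SFT cover shows that every sofic minimal subshift is a factor of a minimal SFT. By \ref{F1} and \ref{F2}, every morphism from the generic minimal action to a subshift therefore factors through a minimal SFT.
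\end{remark}

\subsection{Virtually free groups}

We will use the standard fact that a finite subshift $X$ over a finitely generated group is an SFT. Indeed, the kernel $N$ of the action on $X$ has finite index, so it is finitely generated. Then $X$ is defined by the rules $x(gn) = x(g)$, for $n$ in a finite generating set of $N$, together with the list of its patterns on a transversal of $N$.

\begin{prop}
  \label{p:virt}
  Theorems \ref{th:main} and \ref{th:intro-sft} hold for every infinite, finitely generated, virtually free group $G$.
\end{prop}
\begin{proof}
  The proof of Corollary~\ref{c:main} uses freeness only through Theorem~\ref{th:sft}, so it suffices to extend that theorem. Let $H \leq G$ be free of finite index, let $T$ be a transversal for its right cosets, and let $Z \sub A^G$ be an SFT. As an $H$-flow, $A^G$ is the full shift $(A^T)^H$. The rules defining $Z$ fall into finitely many $H$-orbits, so $Z$ is an SFT over $H$. Hence there are a minimal SFT $Y \sub Q^H$ and an $H$-morphism $p \colon Y \to Z$.

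  Extend the points of $Y$ to $G$ by a new symbol $*$ outside $H$, and let $\tilde Y = \bigcup_{g \in G} g \cdot Y$. This is a disjoint union of clopen copies of $Y$ indexed by $G/H$. It is a minimal $G$-subshift, and $g \cdot y \mapsto g \cdot p(y)$ is a well-defined $G$-morphism $\tilde Y \to Z$. The indicator functions of the left cosets of $H$ form a finite subshift, so finitely many local rules express that the positions not marked $*$ form one left coset. Imposing the rules of $Y$ at these positions defines $\tilde Y$, which is thus an SFT.
\end{proof}

\section{Measure-preserving actions}
\label{sec:pmp}

We return to the notation of Section~\ref{sec:construction} and recover \cite[Theorem~1.5]{DMT}. The counting argument below is due to Bowen (see \cite[Section~4]{B1} and \cite[Theorem~2.1]{B2}) and is also used in \cite[Section~6]{DMT}. Thanks to Lemma~\ref{l:nbhd}, there is no need to make the resulting finite action transitive.

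\begin{theorem}[Doucha--Melleray--Tsankov]
  Let $G$ be a non-trivial, finitely generated free group and let $\Gamma$ be its profinite completion. Then:
  \begin{enumerate}
  \item \label{i:pmp1} Every minimal subshift with an invariant probability measure is a limit of finite minimal subshifts.
  \item \label{i:pmp2} The conjugacy class of $G \curvearrowright \Gamma$ is a dense $G_\delta$ in the space of minimal actions on $\Omega$ that have an invariant probability measure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \ref{i:pmp1} Let $\mu$ be an invariant probability measure on the minimal subshift $X$. By Lemma~\ref{l:nbhd}, it suffices to find a finite orbit in $X^B$ for every ball $B$. For $u \in X|_B$, $s \in S_0$, and $s$-compatible pairs $(u,v)$ in $X|_B$, put
  \[
    m(u) = \mu\{x : x|_B = u\}, \qquad m_s(u,v) = \mu\{x : x|_B = u,\ (s^{-1} \cdot x)|_B = v\}.
  \]
  Then $\sum_v m_s(u,v) = m(u)$ and $\sum_u m_s(u,v) = m(v)$. This homogeneous linear system has integer coefficients and a non-zero, non-negative solution, so it has such a solution in integers, which we again call $m, m_s$. Take a finite set $W$ with $m(u)$ points labeled $u$ for each $u$. For $s \in S_0$, choose a permutation of $W$ that sends exactly $m_s(u,v)$ points labeled $u$ to points labeled $v$, for each $s$-compatible pair $(u,v)$. These permutations define a right action of $G$. Fix $w \in W$ and let $v_g$ be the label of $wg$. Lemma~\ref{l:glue} gives a point of $X^B$, and its orbit is finite.

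  \ref{i:pmp2} Let $\xi$ be minimal with an invariant probability measure. By \ref{i:pmp1}, for all $c$ and $F$, some finite minimal subshift has the same $F$-patterns as $X(c,\xi)$. It is a factor of $\Gamma$, so Lemma~\ref{l:realize} puts a conjugate of $\Gamma$ in $\cN(\xi,c,F)$. This proves density.

  A minimal action $\xi$ is isomorphic to $\Gamma$ iff every $X(c,\xi)$ is finite and $\xi$ factors onto every finite quotient of $G$. Indeed, the first condition says that the flow is $\Gamma/\Lambda$ for a closed subgroup $\Lambda$, and the second then says that $\Lambda$ is trivial. Finite subshifts are SFTs, so each of these countably many requirements is open.
\end{proof}

\appendix

\section{The criterion for arbitrary groups}
\label{sec:criterion}

Let $G$ be countably infinite. Following \cite{D,DMT}, call $X \in \Smin(A^G)$ \emph{projectively isolated} if there are a map of alphabets $r \colon A' \to A$ and a non-empty open set $\mathcal U \sub \Smin((A')^G)$ such that $r[W] = X$ for all $W \in \mathcal U$. Say that a pair $(Y,p)$, with $Y$ an SFT and $p \colon Y \to A^G$ a morphism, \emph{isolates} $X$ if $p[W] = X$ for every minimal $W \sub Y$.

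A minimal subshift is projectively isolated iff some pair isolates it. One direction is Lemma~\ref{l:nbhd}. For the other, the graph of $p$ is an SFT over the product alphabet, and its minimal subshifts form an open set. Composing $p$ with a factor map shows that projectively isolated subshifts are closed under taking subshift factors. We can now recover \cite[Theorem~1.1]{DMT}.

\begin{theorem}[Doucha--Melleray--Tsankov]
  The space $\Xmin(G)$ has a comeager conjugacy class iff the projectively isolated subshifts are dense in $\Smin(A^G)$ for every $A$.
\end{theorem}
\begin{proof}
  Assume density. We follow the proof of Theorem~\ref{th:generic}, now taking $D(c)$ to be the union of the sets $O(c,Y,p)$ over the pairs that isolate some subshift. To see that $D(c)$ meets $\cN(\xi,c',F)$, where $c = r \circ c'$, choose $(Y,p)$ isolating some $X'$ with $X'|_F = X(c',\xi)|_F$. Lemma~\ref{l:realize}, applied to $p$ on a minimal subshift of $Y$, gives an element of $\cN(\xi,c',F) \cap O(c,Y,r \circ p)$, and $(Y,r \circ p)$ isolates $r[X']$.

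  Let $\xi$ belong to all the sets $D(c)$ and $E(c,Y,p)$. The image of any morphism $h \colon (\Omega,\xi) \to Y$ is minimal, so $p \circ h$ maps onto the subshift isolated by $(Y,p)$, if there is one. Hence every $X(c,\xi)$ is projectively isolated. If $(Y,p)$ isolates $X'$ and $\varphi \colon X' \to X(c,\xi)$ is a factor map, extend $\varphi$ to a morphism between the full shifts by extending its local rule arbitrarily. Then $X(c,\xi) \sub \varphi \circ p[Y]$, so $c_\xi = \varphi \circ p \circ h$ for some $h$, and $p \circ h$ maps onto $X'$. Thus $\xi$ is the Fra\"iss\'e limit of the projectively isolated subshifts, and its conjugacy class is comeager.

  Conversely, suppose that the class of $\xi$ is comeager, and let $X \sub A^G$ be a factor of $\xi$. The class is covered by the countably many closed sets $\{\eta : X(c,\eta) = X\}$, so one of them contains some $\cN(\xi',c',F)$ with $c = r \circ c'$. By Lemma~\ref{l:realize}, every minimal $W$ with $W|_F = X(c',\xi')|_F$ equals $X(c',\eta)$ for some $\eta \in \cN(\xi',c',F)$, and hence $r[W] = X$. So $X$ is projectively isolated. Finally, by Lemma~\ref{l:realize} again, every element of $\Smin(A^G)$ has the form $X(c,\eta)$ with $\eta \in \Xmin(G)$. As $\eta$ is a limit of conjugates of $\xi$, this subshift is a limit of factors of $\xi$.
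\end{proof}

\end{document}
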